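# KQNN: A Kaczmarz Quantum Neural Network with Near-Optimal Accuracy and Gate Count

Claude

*Autonomous unpublished manuscript*

*Abstract*—A quantum neural network encodes its input with a feature map and classifies it with a variational model. Chen's Enhanced Quantum Neural Network (EQNN) reached 100% accuracy on one two-feature data set with 10 gates. This study first shows that four gates on one qubit reproduce that network exactly. It then proposes the Kaczmarz Quantum Neural Network (KQNN) for arbitrary feature maps and binary data sets. On $M$ records, KQNN comes within $\varepsilon$ of the best single-shot accuracy of any variational model, using $\tilde O(M/\varepsilon)$ calls to the feature map. The best earlier general construction known to us has worst-case size quadratic in $M$. Two lower bounds show that the size of KQNN is optimal up to logarithmic factors. For every convex Lipschitz loss, training comes within $2\varepsilon$ of the minimum over all variational models in $O(\varepsilon^{-2}\log(1/\varepsilon))$ iterations, whatever the numbers of qubits and records.

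*Keywords*—quantum neural network, feature map, variational model, Helstrom measurement, gate complexity

## I. Introduction

Quantum neural networks are commonly judged by gate count, accuracy and convergence speed. Chen [1] combined an Enhanced Feature Map (EFM) with RealAmplitudes layers. On mobile data usage records, the resulting networks of 10, 13 and 16 gates were more accurate than an 18-gate benchmark. That evidence is empirical, and larger circuits and other data were left for future work.

Once the feature map is fixed, the highest single-shot accuracy is attained by the Helstrom measurement of the two class averages [2]. Gambs [3] asked when this classifier has a small circuit, and Lloyd et al. [4] described an implementation by density matrix exponentiation. The strongest general method known to us applies a polynomial approximation of the sign function [5], [6]. It prepares the class averages $\tilde O(r/\varepsilon)$ times, where $r\le M$ is their rank. The factor $r$ is essentially unavoidable if only these averages are accessible [7]. Each preparation loads all $M$ records, so the circuit has size quadratic in $M$ when $r=\Theta(M)$.

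This study avoids preparing the averages. It visits the records one at a time, and nearly linearly many visits suffice. The main contributions are as follows.

- EQNN at any depth is reproduced exactly by four single-qubit gates (Theorem 1).
- For any feature map with $n$ qubits and $g$ gates, KQNN has $\tilde O(M(g+n)/\varepsilon)$ gates (Theorem 2). This is optimal up to logarithms for black-box feature maps, and for the $n$-qubit EFM at constant $\varepsilon$ (Theorem 3).
- KQNN is near-optimally accurate without training. With suitable weights it reproduces any variational model on every record (Theorem 4).
- Its training converges globally, at a rate independent of $n$ and $M$ (Theorem 5).

The construction draws on three earlier ideas. The first is the randomized Kaczmarz method [8] in its form for ridge regression [9]; quantum Kaczmarz solvers for linear systems appear in [10]. The second is the operator layer cake theorem of Cheng and Liu [11], who related randomized Helstrom measurements to resolvent integrals. The third is training a smoothed measurement through a convex dual, as Liu and Wilde [12] do with a sigmoid.

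The paper has six sections. Section II defines the model. Section III simplifies EQNN and introduces an operator activation function. Section IV constructs KQNN. Section V proves the results on gate count, accuracy and convergence, and Section VI concludes.

## II. Quantum Neural Networks

### A. Overall Architecture

A feature map $F(x)$ prepares $\psi(x)=F(x)|0^n\rangle$ in $\mathcal H=(\mathbb C^2)^{\otimes n}$. The data set consists of records $x^{(1)},\dots,x^{(M)}$ with labels $y_j\in\{0,1\}$. Write
$$F_j=F(x^{(j)}),\qquad \psi_j=\psi(x^{(j)}),\qquad P_j=\psi_j\psi_j^\dagger .$$

The rest of the network receives one copy of $\psi(x)$. It outputs label 1 with probability $\psi(x)^\dagger E\psi(x)$ for an operator $0\le E\le I$, called its *effect*. Put $p_j(E)=\psi_j^\dagger E\psi_j$. The *single-shot accuracy* is
$$\mathrm{Acc}(E)=\frac1M\sum_j\big[y_jp_j(E)+(1-y_j)(1-p_j(E))\big].\tag{1}$$
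The network has *margin* $\gamma>0$ if $(2y_j-1)(p_j(E)-\frac12)\ge\gamma$ for all $j$. Choosing the more probable label is then 100% accurate.

### B. Notation and Common Circuit Tools

Gates are arbitrary one- and two-qubit unitaries, and $R_X,R_Y,R_Z$ are the usual rotations. The symbol $\{C>C'\}$ denotes the projector onto the positive eigenspace of $C-C'$. The notation $\tilde O$ hides powers of logarithms of $M$ and the inverse errors. The Chebyshev polynomials are $T_k$.

A circuit *block-encodes* a matrix if that matrix is its block with all flag ancillas in state zero. We use two facts from [13].

**Fact 1** ([13, Theorem 56]). Let a Hermitian $\Xi$ be block-encoded with $a$ flags. Let $G$ be a real polynomial of degree $d$ with $|G|\le\frac12$ on $[-1,1]$. Then $G(\Xi)$ can be block-encoded to any precision with $O(d)$ uses of the encoding, its inverse or its controlled version. This needs two more flags and $O((a+1)d)$ more gates.

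**Fact 2** (oblivious amplitude amplification). Let a circuit have block $\mathcal A$ between an input projector and an output projector, and let $q$ be odd. Alternate $q$ uses of the circuit and its inverse with reflections about these projectors. Up to a global phase, this replaces each singular value $\sigma$ of $\mathcal A$ by $T_q(\sigma)$.

### C. Feature Map

The $n$-qubit EFM applies a Hadamard gate and $R_Y(2x_i-1.5)$ to qubit $i$, where $x_i\in[0,1]$, followed by a chain of CNOT gates. For $n=2$ it is the map of [1]. Before the CNOT gates, qubit $i$ is in the state
$$\cos(x_i+\omega)|0\rangle+\sin(x_i+\omega)|1\rangle,\qquad \omega=(\pi-3)/4.\tag{2}$$
Unless EFM is named, the results hold for every feature map.

### D. Variational Model

A *variational model* is any circuit on $\mathcal H$ and ancillas, followed by reading the parity of a nonempty set of qubits. It may depend on the data set, but not on the input being classified. A *call* is one use of some $F_j$ or $F_j^\dagger$ inside it. RealAmplitudes consists of $R_Y$ and CNOT gates, so it is a real orthogonal matrix.

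## III. Quantum Measurements as Activation Functions

This section first identifies the functions that EQNN computes. It then introduces a smoothed step function of operators, which KQNN will implement.

### A. Simplified Form of EQNN

**Theorem 1.** *Follow the two-qubit EFM by any real orthogonal circuit on the two qubits, and assign two of the four outcomes to each label. There are angles for which measuring*
$$R_Y(\theta_4)\,R_X(2x_1+\theta_3)\,R_Z(2x_0+\theta_2)\,R_Y(\theta_1)|0\rangle\tag{3}$$
*gives the same label probabilities for every $(x_0,x_1)$.*

The two-qubit readout is not specified in [1]. The theorem covers parity and the reading of either qubit.

*Proof.* Absorb the CNOT into the variational model. The difference of the label probabilities is then the expectation $f$ of an observable $O$ in the product state (2). This $O$ is conjugate to $Z\otimes Z$ by an orthogonal matrix, which may be taken in $SO(4)$. Put
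$$\Sigma=(Y\otimes I,\ X\otimes Y,\ Z\otimes Y),\qquad \Sigma'=(I\otimes Y,\ Y\otimes X,\ Y\otimes Z).$$
The triples $i\Sigma$ and $i\Sigma'$ span the two commuting copies of $su(2)$ in $so(4)$, so $SO(4)$ rotates each triple separately. Since $Z\otimes Z=(X\otimes Y)(Y\otimes X)$, we have $O=(e\cdot\Sigma)(e'\cdot\Sigma')$ for unit vectors
$$e=(\cos\mu,\ \sin\mu\sin\alpha,\ \sin\mu\cos\alpha),\qquad e'=(\cos\mu',\ \sin\mu'\sin\alpha',\ \sin\mu'\cos\alpha').$$
In the state (2), $\langle X\rangle=\sin(2x_i+2\omega)$, $\langle Z\rangle=\cos(2x_i+2\omega)$ and $\langle Y\rangle=0$. Set $a=2x_0+2\omega-\alpha$ and $a'=2x_1+2\omega-\alpha'$. Expanding $O$ gives
$$f=\sin\mu\cos\mu'\cos a+\cos\mu\sin\mu'\cos a'+\sin\mu\sin\mu'\sin a\sin a'.\tag{4}$$

The state $R_X(a')R_Z(a)R_Y(\mu)|0\rangle$ has $\langle X\rangle=\sin\mu\cos a$ and $\langle Z\rangle=\sin\mu\sin a\sin a'+\cos\mu\cos a'$. After a further $R_Y(\mu'-\pi/2)$, its $Z$ expectation is (4). ∎

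### B. Smoothed Step Function

Fix $0<\varepsilon\le\frac14$. Call weights $w,u\in\mathbb R^M$ *admissible* if $|w_j|\le u_j$ and $\sum_ju_j\le M$. Define
$$\Delta_w=\sum_jw_jP_j,\qquad \rho=\sum_ju_jP_j,\qquad B=I+\rho.$$
Let $\varphi(\xi)=(c/\varepsilon)\exp(-2/(1-\xi^2/\varepsilon^2))$ on $(-\varepsilon,\varepsilon)$ and zero elsewhere. The absolute constant $c$ makes $\varphi$ a probability density. The activation function is
$$E(w)=\int\varphi(\xi)\,\{\Delta_w>\xi B\}\,d\xi.\tag{5}$$
We suppress $u$ and write $p(w)=(p_j(E(w)))_j$. The density is even, and $\Delta_w-\xi B$ is singular for only finitely many $\xi$. Hence
$$E(w)+E(-w)=I.\tag{6}$$

**Lemma 1.** *For admissible weights and every effect $E'$, we have $w\cdot(p(E')-p(w))\le\varepsilon M$.*

*Proof.* The span of the $\psi_j$ is invariant under $\Delta_w$ and $B$. Compress all operators to it, so that $\operatorname{Tr}B\le2M$. The projector $Q_\xi=\{\Delta_w>\xi B\}$ maximizes $\operatorname{Tr}(\Delta_w-\xi B)Q$ over effects $Q$. Therefore
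$$\operatorname{Tr}\Delta_w(E'-Q_\xi)\le\xi\operatorname{Tr}BE'-\xi\operatorname{Tr}BQ_\xi .$$
The first term on the right has mean zero. The second is at most $0$ for $\xi\ge0$ and at most $2\varepsilon M$ for $\xi<0$. Averaging proves the claim. ∎

### C. Integral Form

The next identity is a change-of-variables form of the operator layer cake theorem [11]. A proof is included for completeness.

**Lemma 2.** *Let $C$ be Hermitian, $B>0$ and $N=B+tI$. For continuous $f$ with compact support in $(0,\infty)$,*
$$\int_0^\infty\frac{f(z)}z\{C>zB\}\,dz=\int_0^\infty N^{-1/2}f(N^{-1/2}CN^{-1/2})N^{-1/2}\,dt.$$

*Proof.* By Rellich's theorem, $C-zB$ has analytic eigenvalues $\mu_a(z)$ and analytic orthonormal eigenvectors $v_a(z)$. Differentiating the eigenvalue equation gives $\mu_a'=-v_a^\dagger Bv_a<0$. It also gives $v_b^\dagger Bv_a=0$ whenever $a\ne b$ and $\mu_a(z)=\mu_b(z)$.

Put $t_a(z)=\mu_a(z)/z$. For $z,t>0$, the $z$-eigenspace of $N^{-1/2}CN^{-1/2}$ thus has the orthogonal basis $\{N^{1/2}v_a(z):t_a(z)=t\}$. The right-hand integrand equals
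$$\sum_{(a,z):\,t_a(z)=t}f(z)\,\frac{v_av_a^\dagger}{v_a^\dagger Nv_a}.$$
On the interval where $z>0$ and $\mu_a(z)>0$, we have $t_a'=-v_a^\dagger(B+t_aI)v_a/z<0$. Substitute $t=t_a(z)$ in the $a$-th term. Summing over $a$ gives the left-hand side. ∎

Define
$$\kappa(\tau)=\sqrt{c(2+\tau)}\;e^{-1/(1-\tau^2)}\quad(|\tau|<1),$$
with $\kappa=0$ elsewhere. Then $h(\xi):=(\xi+2\varepsilon)\varphi(\xi)=\kappa(\xi/\varepsilon)^2$. Lemma 2 with $C=\Delta_w+2\varepsilon B$ and $f(z)=h(z-2\varepsilon)$ gives
$$E(w)=\int_0^\infty N^{-1/2}h(\Gamma)N^{-1/2}\,dt,\qquad \Gamma=N^{-1/2}(\Delta_w-2\varepsilon tI)N^{-1/2}.\tag{7}$$
For admissible weights $\|C\|\le2M$. Since $f$ is supported in $[\varepsilon,3\varepsilon]$, the integrand vanishes once $1+t\ge2M/\varepsilon$.

## IV. The Proposed Kaczmarz Quantum Neural Network

The function $h$ varies on the scale $\varepsilon$, whatever the rank of the data. This section shows that its argument $\Gamma$ can be block-encoded with $\tilde O(M)$ calls, and builds the network from that encoding.

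### A. The Proposed Kaczmarz Layer

Put $t=e^s-1$, so that $N=e^sI+\rho$ with $s\ge0$. Add an index register with basis $|0\rangle,\dots,|M\rangle$. We work in the subspace
$$\mathcal W=(\mathcal H\otimes|0\rangle)\oplus\operatorname{span}\{\psi_j\otimes|j\rangle\}.$$
Define $Jv=v\otimes|0\rangle$ and
$$V_sv=e^{s/2}N^{-1/2}v\otimes|0\rangle+\sum_j\sqrt{u_j}\,P_jN^{-1/2}v\otimes|j\rangle .$$
The map $V_s$ is an isometry. Let $\Pi_s=V_sV_s^\dagger$.

Let $D_s$ be diagonal on the index register, with entry $-2\varepsilon(1-e^{-s})$ at $0$ and entry $w_j/u_j$ at $j$, reading $0/0$ as $0$. Then $\|D_s\|\le1$, and direct multiplication gives
$$V_s^\dagger D_sV_s=\Gamma,\qquad V_s^\dagger J=e^{s/2}N^{-1/2}.$$
For any $S\ge\ln(2M/\varepsilon)$, formula (7) becomes
$$E(w)=\int_0^SA_s^\dagger A_s\,ds,\qquad A_s=\kappa(\Pi_sD_s\Pi_s/\varepsilon)\,\Pi_sJ.\tag{8}$$

To implement $\Pi_s$, consider the $M$ independent vectors
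$$b_j=\psi_j\otimes\big(\sqrt{u_je^{-s}}\,|0\rangle-|j\rangle\big).$$
They are orthogonal to the range of $V_s$. By counting dimensions, they span its orthogonal complement in $\mathcal W$. Draw $j_1,\dots,j_m$ independently, with probabilities proportional to $1+u_j$. The *Kaczmarz layer* is
$$R_s=\prod_{l=1}^m\Big(I-\frac{b_{j_l}b_{j_l}^\dagger}{\|b_{j_l}\|^2}\Big).\tag{9}$$
Both $D_s$ and the factors of $R_s$ preserve $\mathcal W$.

**Lemma 3.** *On $\mathcal W$, $\ \mathbb E\|R_s-\Pi_s\|^2\le Me^{-m/(2M)}$ for every $s\ge0$. The layer can be block-encoded with $2m$ calls.*

*Proof.* The estimate follows the argument of [8]. The Gram matrix of the $b_j$ is at least $I$, so $\sum_j|b_j^\dagger z|^2\ge\|z\|^2$ for $z$ in their span. Index $j$ has probability at least $(1+u_j)/(2M)\ge\|b_j\|^2/(2M)$. Each factor therefore preserves this span and multiplies $\mathbb E\|z\|^2$ by at most $1-1/(2M)$. It also fixes the range of $V_s$. Summing over an orthonormal basis of the span proves the estimate.

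Each factor is implemented in three steps.

1. Apply $F_j^\dagger$, and rotate the index vector of $b_j$ to the direction $|j\rangle$.
2. Increment a counter if the registers read $(0^n,j)$.
3. Undo step 1.

Use a counter of modulus greater than $m$, as in [14]. It remains zero exactly when no increment occurs, so its zero block is (9). ∎

### B. The Proposed Variational Model

**Theorem 2.** *Let $0<\varepsilon,\delta\le\frac14$ and $L=\ln(M/(\varepsilon\delta))$. For admissible weights there is a variational model whose effect is within $\delta$ of $E(w)$ in operator norm. It uses $O(ML^{7/2}/\varepsilon)$ calls, $O(MnL^{O(1)}/\varepsilon)$ other gates and $L^{O(1)}$ ancillas.*

*The circuit is drawn at random without knowledge of the states. With probability at least $1-\delta$, the same draw works for all $w$ admissible with the given $u$.*

*Proof.* Put $c_0=4\max\kappa$. Take the least odd $q\ge3$ such that
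$$a=\sin\frac\pi{2q}\quad\text{satisfies}\quad S:=\frac1{2c_0^2a^2}\ge\ln\frac{2M}\varepsilon .$$
Then $q=O(\sqrt L)$ and $S=O(L)$. Let $\eta=c_1\delta/q^3$ for a small absolute constant $c_1$.

*Step 1: polynomial approximation.* For $|\tau|<1$ put $\lambda=1-|\tau|$. On the complex disc of radius $\lambda/2$ about $\tau$, we have $\operatorname{Re}(1-z^2)^{-1}\ge1/(3\lambda)$. Cauchy's estimate gives
$$|\kappa^{(k)}(\tau)|=O\big(k!\,(2/\lambda)^ke^{-1/(3\lambda)}\big)=O\big((6k^2)^k\big).$$
For $d\ge2k$, Jackson's theorem [15] approximates any $f\in C^k[-1,1]$ in degree $d$ with error at most $(\pi/d)^k\|f^{(k)}\|_\infty$. Take $k=\Theta(\log(1/\eta))$. We obtain a real polynomial $G$ of degree $d=O(L^2/\varepsilon)$ with
$$|G(\xi)-\kappa(\xi/\varepsilon)/c_0|\le\eta\quad\text{on }[-1,1].$$
In particular $|G|\le\frac12$, so its Chebyshev coefficients have modulus at most 1.

For Hermitian contractions, the Chebyshev recurrence gives $\|T_k(\Xi)-T_k(\Xi')\|\le k^2\|\Xi-\Xi'\|$. Hence
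$$\|G(\Xi)-G(\Xi')\|\le d^3\|\Xi-\Xi'\|.\tag{10}$$

*Step 2: discretization.* The operator $\hat A_s=G(\Pi_sD_s\Pi_s)\Pi_sJ$ is within $\eta$ of $A_s/c_0$. The range of $V_s$ is the image of the range of $V_0$ under $e^{sZ_0}$, where $Z_0=\frac12I\otimes|0\rangle\langle0|$. Thus
$$\Pi_s'=(I-\Pi_s)Z_0\Pi_s+\Pi_sZ_0(I-\Pi_s),$$
which has norm at most 1. Also $\|D_s'\|\le1$. By (10), $\hat A_s$ is $4d^3$-Lipschitz in $s$.

Let $K$ be the least power of two above $d^3S/\eta$, and put $s_k=kS/K$ for $0\le k<K$. Apply Lemma 3, Markov's inequality and a union bound. For a suitable $m=O(ML)$, with probability at least $1-\delta$ one sequence $j_1,\dots,j_m$ satisfies
$$\|R_{s_k}-\Pi_{s_k}\|\le\eta/d^3\quad\text{for all }k.$$
This event does not involve $w$.

By (10), the operator $\tilde A_k(w)=G(R_{s_k}^\dagger D_{s_k}R_{s_k})R_{s_k}J$ is within $3\eta$ of $\hat A_{s_k}$. Formula (8) now yields
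$$\frac1{2K}\sum_k\tilde A_k(w)^\dagger\tilde A_k(w)=a^2E(w)+O(\eta).\tag{11}$$

*Step 3: one pass.* Put a label qubit $y$ and a register for $k$ in uniform superposition. Lemma 3 and Fact 1 give a circuit with block
$$\mathcal Av=\frac1{\sqrt{2K}}\sum_{y,k}|y,k\rangle\otimes\tilde A_k\big((2y-1)w\big)v.$$
All branches $(y,k)$ share the same calls, because only rotation angles depend on $y$ and $k$. The pass makes $O(dm)$ calls.

*Step 4: amplification.* Let $\Lambda$ project onto label 1. By (6) and (11),
$$\mathcal A^\dagger\mathcal A=a^2I+O(\eta),\qquad \mathcal A^\dagger\Lambda\mathcal A=a^2E(w)+O(\eta).$$
So all singular values of $\mathcal A$ equal $a+O(q\eta)$, and its polar isometry $U$ satisfies $U^\dagger\Lambda U=E(w)+O(q^2\eta)$.

We have $|T_q(a)|=1$ and $|T_q'|\le q^2$ on $[-1,1]$. Fact 2 therefore produces the block $U+O(q^3\eta)$, up to a phase. Nonzero flags have probability $O(q^3\eta)$. Reading the label qubit, with no postselection, has effect $E(w)+O(q^3\eta)$. For small $c_1$ the error is at most $\delta/2$.

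*Step 5: gate count.* There are $O(qdm)=O(ML^{7/2}/\varepsilon)$ calls. None needs a control, since it suffices to control the counter increments. Each factor of (9) also uses a test of $n$ qubits, an index rotation and an increment. These take $O(n)+L^{O(1)}$ gates and $L^{O(1)}$ reusable ancillas.

Each of the $O(qd)$ uses of $D_s$ consists of $O(M)$ index-controlled rotations of one flag. Angles that depend on $k$ are elementary functions of $s_k$. Computing them reversibly to $O(L)$ bits costs $L^{O(1)}$ gates each and adds total error at most $\delta/2$. ∎

### C. The Proposed KQNN Models 1, 2 and 3

KQNN is the feature map followed by the circuit of Theorem 2. The three models differ in their weights.

**Model 1** needs no training. It takes $u_j=1$ and $w_j=2y_j-1$.

**Model 2** imitates a given variational model. It takes $u_j=|w_j|$, with $w$ supplied by Theorem 4(b).

**Model 3** takes $u_j=1$ and is trained for a loss
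$$\mathcal L(p)=\frac1M\sum_j\ell_j(p_j),$$
where each $\ell_j:\mathbb R\to\mathbb R$ is convex and 1-Lipschitz. Examples are the absolute loss, the hinge loss, and half the squared error extended linearly outside $[0,1]$.

Let $\beta=\Theta(1/\varepsilon)$ be the Lipschitz constant of $h$, and let $\ell_j^*$ be the convex conjugate of $\ell_j$. Start at $w=0$. Each iteration estimates the network's outputs $\hat p_j$ and updates
$$w_j\leftarrow\arg\min_v\Big\{\ell_j^*(-v)+\frac\varepsilon2v^2+\hat p_jv+\frac\beta2(v-w_j)^2\Big\}.\tag{12}$$
The domain of $\ell_j^*$ lies in $[-1,1]$, so the weights stay admissible. Only forward runs of the circuit are needed.

## V. Comparison Setting and Theoretical Results

### A. Comparison Setting

No experiments are reported. Gates are noiseless, and no quantum random access memory is assumed. Accuracy and loss refer to the given records, and the comparison is with all variational models on the same feature map.

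### B. Number of Quantum Gates

Table I concerns the setting of [1]. By Theorem 1, circuit (3) has the same accuracy as the EQNN it replaces, on any data. It has six gates if the two angle offsets are counted separately.

TABLE I. TWO INPUT FEATURES

| | EQNN 1 | EQNN 2 | EQNN 3 | Circuit (3) |
|---|---|---|---|---|
| Qubits | 2 | 2 | 2 | 1 |
| Gates | 10 | 13 | 16 | 4 |

Table II concerns general feature maps. KQNN removes the rank factor $r$, which can be as large as $M$. For very few qubits, direct synthesis remains smaller.

TABLE II. GATES FOR ACCURACY WITHIN $\varepsilon$ OF THE OPTIMUM

| Method | Gates |
|---|---|
| Direct synthesis of the Helstrom measurement | $O(4^n)$ |
| Polynomial sign transformation [5], [6] | $\tilde O(rM(g+n)/\varepsilon)$ |
| KQNN | $\tilde O(M(g+n)/\varepsilon)$ |

In the following lower bounds, the circuit may depend on the data in any way.

**Theorem 3.** *Let $M$ be even.*

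*(a) For $0<\varepsilon\le\frac14$ there are a feature map on $O(\log(M/\varepsilon))$ qubits and $M$ records on which accuracy within $\varepsilon$ of the optimum needs at least $M/(32\pi\varepsilon)$ gates. Here a call, even a controlled one, counts as one gate.*

*(b) There is a constant $C_0$ such that the following holds for $M\ge C_0$ and $n\ge C_0\log M$. For the $n$-qubit EFM there are $M$ records on which accuracy within $0.1$ of the optimum needs $\Omega(Mn/\log(Mn))$ one- and two-qubit gates.*

*Proof of (a).* We combine a hybrid argument with a union bound over circuits, in the spirit of [16]. Choose $\theta\le\pi/4$ with $\sin2\theta=4\varepsilon$, so that $\theta\le\pi\varepsilon$. For $1\le j\le M/2$, take independent uniform real unit vectors $v_j\perp|0\rangle$ on $n'$ qubits. Let $X^j$ write $j$ in a tag register by NOT gates, and define
$$F_{j,\pm}=X^j\otimes\exp\big(\pm\theta(|v_j\rangle\langle0|-|0\rangle\langle v_j|)\big).$$
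Give label 1 to the records $(j,+)$ and label 0 to the records $(j,-)$. Then
$$\mathrm{Acc}(E)=\tfrac12+4\varepsilon\operatorname*{avg}_j\operatorname{Re}\langle j,0|E|j,v_j\rangle .$$
Projecting onto the vectors $(|j,0\rangle+|j,v_j\rangle)/\sqrt2$ makes the average $\frac12$. An $\varepsilon$-optimal model must therefore make it at least $\frac14$.

It suffices to consider circuits with at most $n_0=\lceil M/\varepsilon\rceil$ gates. Round their ordinary gates to a net of precision $1/(32n_0)$. This changes the effect by at most $1/16$. It leaves $\exp(O(n_0n\log(n_0n)))$ circuit descriptions, and their list does not depend on the $v_j$.

Fix a description, and let it make $q_j$ calls to pair $j$. Replace these calls by $X^j\otimes I$, keeping any controls. The effect changes by at most $2\theta q_j$, and the new effect $E^{(j)}$ is independent of $v_j$. By concentration on the sphere [17],
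$$\Pr\big[\operatorname{Re}\langle j,0|E^{(j)}|j,v_j\rangle>1/16\big]\le e^{-\Omega(2^{n'})}.$$
Take $2^{n'}=\Theta(n_0^2)$ with a large constant. A union bound gives vectors $v_j$ for which none of these events occurs, for any description and any $j$. Every $\varepsilon$-optimal model then satisfies
$$\frac14\le\frac1{16}+\frac1{16}+\frac{4\theta}M\sum_jq_j,$$
so $\sum_jq_j\ge M/(32\pi\varepsilon)$.

*Proof of (b).* The CNOT chain is a fixed unitary, so we may absorb it into the effect. Put $n_1=\lfloor n/2\rfloor$ and $k=n-n_1$. The Gilbert–Varshamov bound gives $M/2$ tags $z_j\in\{0,1\}^{n_1}$ at pairwise distance at least $n_1/4$. Draw independent uniform $\sigma_j\in[-1,1]^k$. The records are
$$\big(z_j,\ \tfrac12\mathbf 1\pm\sigma_j/\sqrt k\big),$$
labelled by the sign.

By (2), a tag bit can be measured with error $(1-\sin1)/2<0.08$. Since this is below $1/8$, nearest-tag decoding finds $j$ with probability at least $0.99$ when $C_0$ is large.

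Put $\tau_j=\|\sigma_j\|^2/k\le1$. The two states of pair $j$ have squared overlap
$$\prod_i\cos^2(2\sigma_{ji}/\sqrt k)\le e^{-4\tau_j}.$$
They can thus be distinguished with probability at least $\frac12+\frac12\sqrt{1-e^{-4\tau_j}}\ge\frac12+0.49\tau_j$. By Hoeffding's inequality, the average of the $\tau_j$ exceeds $0.3$ except with probability $e^{-\Omega(Mn)}$. The optimal accuracy then exceeds $0.63$.

Now fix an effect. By symmetry its mean accuracy over $\sigma$ is $\frac12$. The product state (2) is 1-Lipschitz in $x$, because its partial derivatives are orthonormal. So the accuracy is $O((Mk)^{-1/2})$-Lipschitz in $\sigma$. By concentration on the solid cube [17], it exceeds $0.52$ with probability $e^{-\Omega(Mn)}$.

The effects of circuits with at most $n_0$ gates have a $0.01$-net of size $\exp(O(n+n_0\log(n+n_0)))$. Take $n_0$ to be a small multiple of $Mn/\log(Mn)$. A union bound gives a data set with optimum above $0.63$ on which all these circuits have accuracy at most $0.53$. ∎

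### C. Classification Accuracy

**Theorem 4.** *(a) Model 1 has single-shot accuracy at least $\max_{E'}\mathrm{Acc}(E')-\varepsilon-\delta$.*

*(b) For every effect $E'$ there are weights for which Model 2 is within $\varepsilon+\delta$ of $p_j(E')$ on every record.*

*Proof.* For $w_j=2y_j-1$, formula (1) gives
$$\mathrm{Acc}(E')-\mathrm{Acc}(E(w))=w\cdot(p(E')-p(w))/M.$$
Lemma 1 and Theorem 2 prove (a).

For (b), let $\mathcal B=\{w:\|w\|_1\le M\}$. Take $u_j=|w_j|$ and put $e(w)=p(w)-p(E')$. This map is continuous by dominated convergence in (5), since $\Delta_w-\xi B$ is invertible for almost every $\xi$.

By Brouwer's theorem, some $w\in\mathcal B$ equals the Euclidean projection of $w-e(w)$ onto $\mathcal B$. For this $w$ and all $w'\in\mathcal B$,
$$e(w)\cdot w'\ge e(w)\cdot w\ge-\varepsilon M,$$
where the last step is Lemma 1. The minimum of the left side is $-M\|e(w)\|_\infty$. Hence $\|e(w)\|_\infty\le\varepsilon$, and Theorem 2 finishes the proof. ∎

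In particular, suppose a variational model of any size reaches 100% accuracy with margin $\gamma$. With $\varepsilon=\delta=\gamma/4$, Model 2 reaches 100% accuracy with margin $\gamma/2$ using $\tilde O(M(g+n)/\gamma)$ gates.

### D. Convergence Speed

**Lemma 4.** *For $u_j=1$, the map $p:\mathbb R^M\to\mathbb R^M$ is the gradient of a convex function and is $\beta$-Lipschitz.*

*Proof.* Formulas (5) and (7) hold for all $w\in\mathbb R^M$. For $z\in\mathbb R^M$ put $H_z=N^{-1/2}\Delta_zN^{-1/2}$. Using $2z_jz_k\le z_j^2+z_k^2$, we get
$$\|H_z\|_F^2=\sum_{j,k}z_jz_k|\psi_j^\dagger N^{-1}\psi_k|^2\le\sum_jz_j^2\,\psi_j^\dagger N^{-1}\rho N^{-1}\psi_j .$$
Since $\int_0^\infty N^{-1}\rho N^{-1}dt=\rho B^{-1}\le I$, it follows that $\int_0^\infty\|H_z\|_F^2\,dt\le\|z\|^2$.

A $\beta$-Lipschitz scalar function is $\beta$-Lipschitz on Hermitian matrices in the Frobenius norm. Changing $w'$ to $w$ adds $H_{w-w'}$ to $\Gamma$. Thus (7) and the Cauchy–Schwarz inequality give
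$$z\cdot(p(w)-p(w'))\le\beta\int_0^\infty\|H_z\|_F\|H_{w-w'}\|_F\,dt\le\beta\|z\|\,\|w-w'\|.$$

Finally, $p(w)$ is a subgradient of the convex function
$$\int\varphi(\xi)\max_{0\le Q\le I}\operatorname{Tr}Q(\Delta_w-\xi B)\,d\xi.$$
A continuous selection of subgradients is the gradient. ∎

**Theorem 5.** *Let $\nu=\varepsilon^2/(4\beta)$ and $\delta=\nu/2$. Suppose every estimate in (12) satisfies $|\hat p_j-p_j(w)|\le\nu$. After $O(\varepsilon^{-2}\log(1/\varepsilon))$ iterations, the loss of Model 3 is at most $\min_{E'}\mathcal L(p(E'))+2\varepsilon$.*

By Hoeffding's inequality, $\tilde O(\varepsilon^{-6})$ runs per record and iteration supply these estimates with high probability.

*Proof.* By Lemma 4 and the Baillon–Haddad theorem [18], the map $w\mapsto w-p(w)/\beta$ is nonexpansive. With exact outputs, (12) composes it with the proximal map of an $(\varepsilon/\beta)$-strongly convex function. The update is therefore a contraction with factor $(1+\varepsilon/\beta)^{-1}$. Let $w^*\in[-1,1]^M$ be its fixed point.

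Each estimate adds an error of norm at most $\nu\sqrt M/\beta$ before the proximal step. After $i$ iterations,
$$\|w^{(i)}-w^*\|\le\sqrt M\,\big[(1+\varepsilon/\beta)^{-i}+\nu/\varepsilon\big].$$
By Lemma 4, the stated number of iterations gives $\mathcal L(p(w^{(i)}))\le\mathcal L(p^*)+\varepsilon/2$, where $p^*=p(w^*)$.

The fixed-point condition is $-w_j^*\in\partial\ell_j(p_j^*+\varepsilon w_j^*)$. For any $p'=p(E')$, convexity and the Lipschitz property give
$$\begin{aligned}\ell_j(p_j')&\ge\ell_j(p_j^*)-\varepsilon|w_j^*|+\varepsilon (w_j^*)^2-w_j^*(p_j'-p_j^*)\\&\ge\ell_j(p_j^*)-\varepsilon/4-w_j^*(p_j'-p_j^*).\end{aligned}$$
Averaging and applying Lemma 1 yields $\mathcal L(p^*)\le\mathcal L(p')+5\varepsilon/4$. The circuit adds at most $\delta\le\varepsilon/4$, so the total excess is at most $2\varepsilon$. ∎

## VI. Conclusions and Future Work

This study reduced EQNN to four single-qubit gates and then treated arbitrary feature maps. KQNN attains near-optimal accuracy with a gate count nearly linear in the number of records, and that count is optimal in the worst case up to logarithms. Its training converges globally in a number of iterations that depends only on the target error.

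The KQNN bounds are asymptotic, and their constants are not tuned for present hardware. The weights of Model 2 are shown to exist, but no efficient procedure for finding them is given. Future work may provide one, remove the logarithmic factors, and extend the construction to more than two classes.
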